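\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}{\noindent{\sl Proof.}\ }{\ $\diamondsuit$\medskip}

\begin{document}

\title{Bergman spaces for the transfer operators between the tent map and the Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the theorem of Giampieri and Isola on the invariant
Hilbert space of a family of maps joining the tent map to the Farey map. The space is
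the Bergman space of a disk, so that invariance is a change of variables. We also show
that the transfer operator is not of trace class on this space, as had been asserted,
and that it becomes so, with the asserted trace, when the disk is enlarged. Short proofs
of the passage from discrete to continuous spectrum and of the meromorphic continuation
of the zeta function follow.
\end{abstract}

\section{Introduction}

When an expanding interval map acquires a neutral fixed point, its transfer operator
loses its spectral gap. For the Farey map this operator has been analysed on Hilbert
spaces of Borel transforms \cite{Is}, \cite{Pr}, \cite{BGI}. Giampieri and Isola
\cite{GI} joined the Farey map to the tent map by a family $F_r$, $0\le r\le1$. Their
central result (\cite{GI}, Theorem 3; numbers refer to the arXiv version) is that one
such space $\cH$ is invariant under the transfer operator $\cP$ of every $F_r$, and that
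on it $\cP$ is a weighted dilation plus a Bessel integral operator. The proof rests on
Tricomi's identity for Hankel transforms and on the asymptotics of Bessel functions, and
the later treatment in \cite{DIK} follows the same route. The spectral consequences
are drawn in \cite{GI} from Laguerre expansions, tabulated integrals and a further
family of Hilbert spaces.

In this paper we observe that $\cH$ is the space of square integrable holomorphic
functions on a disk which both inverse branches map into itself. Invariance and
boundedness are then immediate, and the integral representation need only be checked on
exponentials. This proves the theorem exactly as stated, from the Gamma integral and the
series defining $J_1$.

The same picture shows that the companion statement (\cite{GI}, Theorem 4, repeated in
\cite{DIK} and \cite{BBCI}), that $\cP$ is of trace class on $\cH$ for $r<1$, is false:
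$\cP$ is not even compact there. We prove that statement, with the same trace, on a
dense subspace of $\cH$ with a stronger norm. With this necessary change of space, one
lemma also gives the spectra of the two branches and the theorems on the zeta function
(\cite{GI}, Theorems 5 and 6).

Several ingredients are classical. The identification of $\cH$ is a form of the
Paley--Wiener theorem for Bergman spaces \cite{DGM}; Hilbert spaces of Laplace
transforms were used for the Gauss map in \cite{MR}, and termwise integration of the
Bessel series occurs in \cite{Is}. The fixed point formula for traces and the quotient
of determinants come from \cite{Ru}, \cite{Ma}; the former is applied to $F_r$ in
\cite{DIK}, and transfer operators on Bergman spaces are studied in \cite{BJ}. The
inducing scheme is that of \cite{PS}, \cite{Is}. We prove what we use of all this.
We have not found in the literature the failure of compactness, the self-adjointness
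for $r<1$, or the use of identity (\ref{mult}) to dispense with a second Hilbert space.

Section \ref{pre} collects the notation and the geometry of the inverse branches.
The main theorem is proved in Section \ref{inv}. Its consequences for the trace, the
spectrum and the zeta function occupy Sections \ref{trace}, \ref{spec} and \ref{zeta}.

\section{Preliminaries}\label{pre}

\subsection{Inverse branches}

Fix $r\in[0,1]$ and put $\rho=2-r$, $\delta=1-r$. The map $F_r$ equals $\rho x/(1-rx)$
on $[0,1/2]$ and satisfies $F_r(1-x)=F_r(x)$. Its inverse branches are
\[
\Phi_0(x)=\frac{x}{\rho+rx},\qquad \Phi_1(x)=1-\Phi_0(x)=\frac{\rho-\delta x}{\rho+rx},
\]
and its transfer operator is $\cP=\cP_0+\cP_1$, where
\[
\cP_if(x)=\frac{\rho}{(\rho+rx)^2}\,f(\Phi_i(x)).
\]
For $0<R<\infty$ let $D_R=\{x\in\C:|x-1|<R\}$. We read $1/r$ as $\infty$ when $r=0$.

\begin{lemma}\label{disks}
If $1\le R\le 1/r$, then $\Phi_0$ and $\Phi_1$ map $D_R$ into itself. The image under
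$\Phi_1$ is relatively compact in $D_R$ if $R>1$ or $r>0$, and the image under $\Phi_0$
is so if $1<R<1/r$.
\end{lemma}

\begin{pf}
The real M\"obius map $\Phi_0$ has its pole at distance $2/r>R$ from $1$. Hence
$\Phi_0(D_R)$ and $\Phi_1(D_R)$ are the disks with diameters $(a,b)$ and $(1-b,1-a)$,
where
\[
a=\frac{1-R}{2-rR},\qquad b=\frac{1+R}{2+rR}.
\]
We have $1-R\le a<b\le R$, so both intervals lie in $(1-R,R)$. Moreover $b<R$ if $R>1$
or $r>0$, and $a>1-R$ if $1<R<1/r$.
\end{pf}

\subsection{Bergman spaces}

Let $\cA_R$ be the Hilbert space of holomorphic functions on $D_R$ with
$\|f\|^2=\pi^{-1}\int_{D_R}|f|^2<\infty$, the integral being taken with respect to area.
The functions $e_k(x)=\sqrt{k}\,R^{-k}(x-1)^{k-1}$, $k\ge1$, form an orthonormal basis,
so that $f(y)=(f,K_y)$ with
\begin{equation}\label{kernel}
K_y(x)=\frac{R^2}{\big(R^2-(1-x)(1-\bar y)\big)^2}.
\end{equation}
By the identity theorem, the $K_y$ with $y\in(0,1)$ span a dense subspace.

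For a M\"obius map $\psi$ of $D_R$ into itself set $C_\psi f=\psi'\cdot f\circ\psi$.
Then $C_\psi C_\chi=C_{\chi\circ\psi}$ and, as $|\psi'|^2$ is the Jacobian of $\psi$,
\begin{equation}\label{contr}
\|C_\psi f\|^2=\frac1\pi\int_{\psi(D_R)}|f|^2\le\|f\|^2 .
\end{equation}
In this notation $\cP_0=C_{\Phi_0}$ and $\cP_1=-C_{\Phi_1}$.

\section{Transfer operators}

\subsection{The invariant Hilbert space}\label{inv}

\begin{definition}[\cite{GI}]
Let $dm(t)=te^{-t}\,dt$ on $(0,\infty)$. The space $\cH$ is the image of $L^2(m)$ under
\[
\cB\varphi(x)=\frac1{x^2}\int_0^\infty e^{-t/x}\,e^t\,\varphi(t)\,dm(t),\qquad x\in D_1,
\]
with the inner product carried over from $L^2(m)$.
\end{definition}

Since $D_1=\{\re(1/x)>1/2\}$, the function $t\mapsto e^{t-t/x}$ is in $L^2(m)$ for
$x\in D_1$. Thus $\varphi\mapsto\cB\varphi(x)$ is a continuous functional. Put
\begin{align*}
M_r\varphi(t)&=\frac1\rho\,e^{-rt/\rho}\,\varphi(t/\rho),\\
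N_r\varphi(t)&=\frac1\rho\,e^{\delta t/\rho}\int_0^\infty
\frac{J_1\big(2\sqrt{st/\rho}\,\big)}{\sqrt{st/\rho}}\,\varphi(s)\,dm(s),
\end{align*}
where, by the definition of the Bessel function,
\begin{equation}\label{bessel}
\frac{J_1(2\sqrt w)}{\sqrt w}=\sum_{n\ge0}\frac{(-w)^n}{n!\,(n+1)!}.
\end{equation}
For $w\ge0$ the sum of the absolute values is at most $e^{2\sqrt w}$, and
$s\mapsto e^{2\sqrt{st/\rho}}$ is in $L^2(m)$. So for each $t$ the functional
$\varphi\mapsto N_r\varphi(t)$ is continuous and may be computed term by term.

\begin{theorem}\label{main}
We have $\cH=\cA_1$, with equal norms. For every $r\in[0,1]$ this space is invariant
under $\cP_0$ and $\cP_1$, the operators $M_r$ and $N_r$ are contractions of $L^2(m)$,
and
\[
\cP_0\cB=\cB M_r,\qquad \cP_1\cB=\cB N_r,\qquad \cP\cB=\cB(M_r+N_r).
\]
\end{theorem}

\begin{pf}
For $a>-1/2$ let $\eps_a(t)=e^{-at}$ and $f_a(x)=(1+ax)^{-2}$. The integral
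\begin{equation}\label{gamma}
\int_0^\infty t^ne^{-ct}\,dm(t)=\frac{(n+1)!}{(1+c)^{n+2}}\qquad(\re c>-1)
\end{equation}
gives $\cB\eps_a=f_a$ and $(\eps_a,\eps_b)=(1+a+b)^{-2}$. By (\ref{kernel}) with $R=1$
we have $f_a=y^2K_y$ for $y=1/(1+a)$, so in $\cA_1$
\[
(f_b,f_a)=y^2f_b(y)=(1+a+b)^{-2}
\]
as well. The $f_a$ span a dense subspace of $\cA_1$, and the $\eps_a$ span a dense
subspace of $L^2(m)$ by the injectivity of the Laplace transform. Hence
$\eps_a\mapsto f_a$ extends to a unitary map of $L^2(m)$ onto $\cA_1$. This map is $\cB$,
because evaluation at a point of $D_1$ is continuous for both. So $\cH=\cA_1$, and by
Lemma \ref{disks} and (\ref{contr}) the operators $\cP_0$ and $\cP_1$ are contractions
of $\cH$.

Now put
\[
b=\frac{a+r}{\rho},\qquad c=\frac1\rho\Big(\frac1{1+a}-\delta\Big);
\]
both exceed $-1/2$. Substitution gives
\[
\cP_0f_a=\frac{f_b}{\rho},\qquad \cP_1f_a=\frac{f_c}{\rho(1+a)^2},\qquad
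M_r\eps_a=\frac{\eps_b}{\rho},
\]
while by (\ref{bessel}) and (\ref{gamma})
\begin{equation}\label{Nexp}
N_r\eps_a(t)=\frac{e^{\delta t/\rho}}{\rho}\sum_{n\ge0}\frac{(-t/\rho)^n}{n!\,(1+a)^{n+2}}
=\frac{\eps_c(t)}{\rho(1+a)^2}.
\end{equation}
Thus the contractions $\cB^{-1}\cP_0\cB$ and $\cB^{-1}\cP_1\cB$ agree with $M_r$ and
$N_r$ on the span of the $\eps_a$. Given $\varphi\in L^2(m)$, choose $\varphi_n$ in this
span converging to $\varphi$ in norm and almost everywhere. Then
$M_r\varphi_n\to M_r\varphi$ and $N_r\varphi_n\to N_r\varphi$ almost everywhere. These
limits coincide with the limits in norm, which are $\cB^{-1}\cP_0\cB\varphi$ and
$\cB^{-1}\cP_1\cB\varphi$.
\end{pf}

\subsection{The spectra of $\cP_0$ and $\cP_1$, and the trace}\label{trace}

The disk $\Phi_0(D_1)$ touches the boundary of $D_1$ at the fixed point $0$, whatever
the value of $r$. This rules out compactness.

\begin{proposition}\label{false}
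The operator $\cP$ is not compact on $\cH$ for any $r\in[0,1]$. If $r<1$, every
$\lambda$ with $0<|\lambda|<1$ is an eigenvalue of $M_r$.
\end{proposition}

\begin{pf}
The unit vectors $\varphi_a=(1+2a)\eps_a$ tend weakly to zero as $a\to\infty$, since
$(\varphi_a,\eps_b)\to0$ for each $b$. The function $M_r\varphi_a$ is positive, and so
is $N_r\varphi_a$ by (\ref{Nexp}). Therefore
\[
\|(M_r+N_r)\varphi_a\|\ge\|M_r\varphi_a\|=\frac{1+2a}{2+r+2a}\longrightarrow1 .
\]
For the second claim, $\varphi(t)=t^{\sigma-1}e^{-rt/\delta}$ belongs to $L^2(m)$
whenever $\re\sigma>0$, and $M_r\varphi=\rho^{-\sigma}\varphi$.
\end{pf}

\begin{remark}
The proof of Proposition 5 in \cite{GI} considers only eigenfunctions analytic at
$t=0$, that is, integer $\sigma$. That proposition, and Theorem 4 which depends on it,
can therefore hold only on a different space.
\end{remark}

For $R>1$ the space $\cA_R$ contains the polynomials, so it is a dense subspace of
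$\cH$. We shall see that it is a suitable replacement. We use the following facts
(\cite{Si}, Chapters 1--3). If $\sum\|Te_k\|<\infty$ for an orthonormal basis, then $T$
is of trace class and its trace norm $\|T\|_1$ is at most this sum. The determinant
$\det(1-sT)$ is holomorphic in $s$ and in the trace class operator $T$, and equals
$\exp(-\sum_{n\ge1}s^n\tr T^n/n)$ when $|s|\,\|T\|_1<1$. Its zeros in $s$ are the
inverses of the non-zero eigenvalues of $T$, counted with algebraic multiplicity.

\begin{lemma}\label{fix}
Let $\psi$ be a M\"obius map with $\psi(D_R)\subset D_{\theta R}$, $\theta<1$. Then
$\psi$ has a unique fixed point $\xi\in D_R$, and $\kappa=\psi'(\xi)$ satisfies
$0<|\kappa|<1$. The operator $C_\psi$ is of trace class on $\cA_R$, with
$\|C_\psi\|_1\le c(\theta)\sup_{D_R}|\psi'|$. Its non-zero eigenvalues are $\kappa^k$,
$k\ge1$, all simple, and for every bounded holomorphic function $h$ on $D_R$
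\[
\tr(hC_\psi)=h(\xi)\,\frac{\kappa}{1-\kappa}.
\]
\end{lemma}

\begin{pf}
The first assertion follows from Rouch\'e's theorem and Schwarz's lemma. The second
follows from $\|C_\psi e_k\|\le\sqrt k\,\theta^{k-1}\sup|\psi'|$.

Let $\gamma$ be a M\"obius map of $D_R$ onto the unit disk with $\gamma(\xi)=0$. By a
change of variables the functions $g_k=\sqrt k\,\gamma'\gamma^{k-1}$ form an orthonormal
basis of $\cA_R$, and $g_k$ is orthogonal to every function vanishing at $\xi$ to order
at least $k$. Comparison of leading Taylor coefficients shows that
$hC_\psi g_k-h(\xi)\kappa^kg_k$ is such a function. So the diagonal entries of
$hC_\psi$ are $h(\xi)\kappa^k$, which gives the trace. Applied to the iterates of
$\psi$, this yields $\tr C_\psi^n=\sum_k\kappa^{nk}$, whence
$\det(1-sC_\psi)=\prod_k(1-s\kappa^k)$.
\end{pf}

\begin{theorem}\label{tr}
Let $0\le r<1$ and $1<R<1/r$. On $\cA_R$ the operators $\cP_0$, $\cP_1$ and $\cP$ are of
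trace class. The non-zero eigenvalues of $\cP_0$ and $\cP_1$ are simple and equal,
respectively, to
\[
\rho^{-k}\qquad\text{and}\qquad
(-1)^{k-1}\left(\frac{4\rho}{(1+\sqrt{1+4\rho})^2}\right)^k,\qquad k\ge1,
\]
and
\[
\tr\cP=\frac1\delta+\frac{\sqrt{1+4\rho}-1}{2\sqrt{1+4\rho}}.
\]
The assertions about $\cP_1$ also hold on $\cH$ for $0<r\le1$.
\end{theorem}

\begin{pf}
By Lemma \ref{disks}, Lemma \ref{fix} applies in each case. The map $\Phi_0$ fixes $0$
with $\kappa=1/\rho$, so $\tr\cP_0=1/\delta$. If $x_1\in(0,1)$ is the fixed point of
$\Phi_1$, then $q=\rho+rx_1$ satisfies $q^2=q+\rho$. Thus $q=(1+\sqrt{1+4\rho})/2$ and
$\kappa=-\rho/q^2$, and $\tr\cP_1=\rho/(q^2+\rho)=(q-1)/(2q-1)$.
\end{pf}

\subsection{The spectrum of $\cP$}\label{spec}

One choice of the radius makes $\cP$ self-adjoint, and this choice tends to $1$ as
$r\nearrow1$. We check this on reproducing kernels, as is customary for weighted
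composition operators \cite{CK}.

\begin{theorem}\label{trans}
Let $0<r\le1$ and $R=r^{-1/2}$. Then $\cP$ is self-adjoint on $\cA_R$ and
$0\le\cP\le1$. For $r=1$ its spectrum is $[0,1]$. For $r<1$ it is compact, and any given
open subinterval of $[0,1]$ contains an eigenvalue once $r$ is close enough to $1$.
\end{theorem}

\begin{pf}
For $x,y\in(0,1)$ put $u=1-x$, $v=1-y$, $X=(2-ru)(2-rv)$ and $Y=r\rho uv$, so that
$0<Y<1<X$. Substituting in $K_y(x)=r(1-ruv)^{-2}$ we find
\[
(\cP K_y,K_x)=\frac{4r\rho}{(X-Y)^2}+\frac{4r\rho}{(X+Y)^2}
=8r\rho\sum_{n\ \mathrm{even}}(n+1)\frac{Y^n}{X^{n+2}}.
\]
Each term is a positive multiple of $h_n(u)h_n(v)$, where $h_n(u)=u^n(2-ru)^{-n-2}$.
Hence $(\cP f,f)\ge0$ on the span of the $K_y$, and so on $\cA_R$. In particular $\cP$
is self-adjoint. For $r<1$ it is compact by Theorem \ref{tr}, and its eigenvalues are at
most $1$ because $\int_0^1|\cP f|\,dx\le\int_0^1|f|\,dx$.

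The dilation $\tau(x)=1+R(x-1)$ makes $\cP$ unitarily equivalent to the operator
$T_r=C_{\tau^{-1}\Phi_0\tau}-C_{\tau^{-1}\Phi_1\tau}$ on $\cA_1$. As $r\nearrow1$ these
two M\"obius maps and their derivatives converge uniformly on $D_1$. So $T_rf\to T_1f$
for polynomials $f$ and, since $\|T_r\|\le2$, for all $f$. It follows that $T_1\le1$.

By Theorems \ref{main} and \ref{tr}, $T_1$ is equivalent to a compact perturbation of
multiplication by $e^{-t}$. A compact self-adjoint perturbation does not change the
essential spectrum (Weyl's theorem), so the spectrum of $T_1$ is $[0,1]$. Finally, given
$\lambda\in(0,1)$ and $\eta>0$, take a unit vector $f$ with $\|(T_1-\lambda)f\|<\eta$.
The same inequality holds for $T_r$ when $r$ is near $1$, and then the self-adjoint
operator $T_r$ has spectrum within $\eta$ of $\lambda$.
\end{pf}

\begin{remark}
The case $r=1$ contains Proposition 8 of \cite{GI}; see \cite{Is}, \cite{Pr} and, for
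positivity, \cite{BGI}. The case $r<1$ is the first half of Conjecture 1 of \cite{GI},
with $\cA_R$ in place of $\cH$. We do not address its second half, which concerns
embedded eigenvalues at $r=1$. For $r=0$ and any $R>1$ the matrix of $\cP$ in the basis
$e_k$ is triangular, with diagonal $1,0,\frac14,0,\frac1{16},\dots$, which gives the
eigenvalues $4^{-n}$ of \cite{GI}, Proposition 7.
\end{remark}

\subsection{Operator-valued functions and zeta functions}\label{zeta}

The map $G_r$ induced by $F_r$ on first passage through $[1/2,1]$ has the decreasing
inverse branches $\psi_k=\Phi_0^{k-1}\circ\Phi_1$, $k\ge1$. For a word
$\omega=(k_1,\dots,k_n)$ put $|\omega|=\sum k_i$ and
$\psi_\omega=\psi_{k_1}\circ\dots\circ\psi_{k_n}$. The points of period $n$ of $G_r$ are
the fixed points of these maps in $(0,1)$, one for each word. If $\kappa_\omega$ is the
derivative of $\psi_\omega$ at its fixed point, the two-variable zeta function of
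\cite{GI} is
\[
\zeta_2(s,z)=\exp\sum_{n\ge1}\frac{s^n}{n}\,\Xi_n(z),\qquad
\Xi_n(z)=\sum_{\omega=(k_1,\dots,k_n)}z^{|\omega|}\,|\kappa_\omega| .
\]
Let $\Lambda_r=\{\rho^k:k\ge1\}$ for $r<1$ and $\Lambda_1=[1,\infty)$, and set
\[
\cQ_z=z\cP_1(1-z\cP_0)^{-1}.
\]
Finally let $p(x)=\delta+rx$, and let $U$ be multiplication by $p^2$. From
$p\circ\Phi_1=\rho/(\rho+rx)$ and $p\circ\Phi_0=\rho p/(\rho+rx)$ we get
$(p\circ\Phi_1)^2=-\rho\Phi_1'$ and $(p\circ\Phi_0)^2=\rho\Phi_0'\,p^2$. By induction,
\begin{equation}\label{mult}
(p\circ\psi_k)^2=-\rho^k\psi_k' .
\end{equation}

\begin{theorem}\label{z}
Take $1<R<1/r$ if $r<1$, and $R=1$ if $r=1$. Then $z\mapsto\cQ_z$ is holomorphic on
$\C\setminus\Lambda_r$, with values in the trace class operators on $\cA_R$, and
$\zeta_2$ is continued by
\begin{equation}\label{det}
\zeta_2(s,z)=\frac{\det(1+s\,\cQ_{z/\rho}U)}{\det(1-s\,\cQ_z)} .
\end{equation}
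Consequently:
\begin{enumerate}
\item for fixed $s\in\C$, it is meromorphic in $z\in\C\setminus\Lambda_r$;
\item for fixed $z\notin\Lambda_r$, it is meromorphic in $s\in\C$.
\end{enumerate}
In either case a pole can occur only where $1/s$ is an eigenvalue of $\cQ_z$, with an
eigenfunction in $\cA_R\subset\cH$. Statement 2 also holds for $r=z=1$, with
$\cQ_1=-\sum_kC_{\psi_k}$ acting on $\cA_{3/2}$.
\end{theorem}

\begin{pf}
By Theorems \ref{main} and \ref{tr}, $\cP_1$ is of trace class and $1-z\cP_0$ is
invertible for $z\notin\Lambda_r$. This proves the first assertion. Note also that
$z\notin\Lambda_r$ implies $z/\rho\notin\Lambda_r$.

For $|z|<1$, since $\|\cP_0\|\le1$, the geometric series and (\ref{mult}) give
\begin{equation}\label{series}
\cQ_z=-\sum_{k\ge1}z^kC_{\psi_k},\qquad
\cQ_{z/\rho}U=\sum_{k\ge1}z^k\,\psi_k'\,C_{\psi_k},
\end{equation}
with absolute convergence in trace norm. Each $\psi_\omega(D_R)$ is relatively compact
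in $D_R$, because $\Phi_1(D_R)$ is. Expanding the $n$-th powers and using
Lemma \ref{fix}, with $h=1$ and with $h=\psi_\omega'$, we obtain
\[
\tr\cQ_z^n-\tr(-\cQ_{z/\rho}U)^n
=\sum_\omega z^{|\omega|}(-1)^n\,\frac{\kappa_\omega-\kappa_\omega^2}{1-\kappa_\omega}
=\Xi_n(z),
\]
since $(-1)^n\kappa_\omega=|\kappa_\omega|$. This is (\ref{det}) for $|z|<1$ and $|sz|$
small. Both determinants are holomorphic on $\C\times(\C\setminus\Lambda_r)$. The
denominator equals $1$ when $sz=0$, and vanishes exactly when $1/s$ is an eigenvalue of
$\cQ_z$. Statements 1 and 2 follow.

When $r=1$ we have $\psi_k(x)=1/(x+k)$. On the disk $D_{3/2}$, used in \cite{Ma}, we
have $\re(x+k)>k-1/2$. So $\psi_k(D_{3/2})\subset D_1$, and Lemma \ref{fix} gives
$\|C_{\psi_k}\|_1=O(k^{-2})$ on $\cA_{3/2}$. The series (\ref{series}) therefore
converge absolutely in trace norm at $z=1$, and the same computation applies.
\end{pf}

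\begin{remark}
Theorems 5 and 6 of \cite{GI} let $\cQ_z$ act on all of $\cH$. This is what we have done
for $r=1$, apart from the point $z=1$, where $1-z\cP_0$ is not invertible. For $r<1$ and
$|z|\ge1$, Proposition \ref{false} shows that $1-z\cP_0$ is never invertible on $\cH$,
which is why we take $\cA_R$ as the domain of $\cQ_z$.
\end{remark}

\end{document}
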